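# Bijective roundings of affine maps of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a real $2\times2$ matrix and let $t\in\mathbb R^2$. Rounding down each coordinate of $Az+t$ gives a map from $\mathbb Z^2$ to itself. For rotations, the cases where this map is bijective are known from the work of Nouvel and Rémila and their successors. In this paper we determine all pairs $(A,t)$ for which it is bijective. The lattices $A\mathbb Z^2$ that occur form a sequence of real one-parameter families and two families with two integer parameters. As a consequence we solve a problem of Hannusch and Pethő on discretized rotations. We also deduce, from the correction terms alone, Lisca's necessary condition for a lens space to bound a rational homology ball.

**Contents**

1. Introduction
2. Notation and first properties of free vectors
3. A reduced basis
4. Irrational lattices
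5. Cones attached to a rational lattice
6. Solution of the determinant equation
7. The admissible translations

Appendix A. Correction terms of lens spaces

## 1. Introduction

Let $A$ be a real $2\times 2$ matrix, let $t\in\mathbb R^2$, and consider
$$R_{A,t}:\mathbb Z^2\to\mathbb Z^2,\qquad z\mapsto\lfloor Az+t\rfloor ,$$
where the integer part is taken coordinatewise. Rounding to the nearest lattice point is the case $t=(\frac12,\frac12)$. A count of points in large squares shows that $R_{A,t}$ can be bijective only if $|\det A|=1$. We assume this throughout, so that $\Lambda=A\mathbb Z^2$ is a lattice of covolume one.

A *cell* is a square $z+[0,1)^2$ with $z\in\mathbb Z^2$. We call a cell *defective* if it does not contain exactly one point of $X=t+\Lambda$. We say that $X$ is *perfect* if no cell is defective, and *almost perfect* if the defective cells have lower density zero. Thus $R_{A,t}$ is bijective exactly when $X$ is perfect.

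Nouvel and Rémila [NR] proved that a rotation followed by nearest-point rounding is bijective precisely for the multiples of $\pi/2$ and the angles of the Pythagorean triples $(2k+1,\,2k^2+2k,\,2k^2+2k+1)$. A second proof was given in [RC], and rotations combined with translations were treated in [PRKP]. For general matrices, Guihéneuf [Gu, §8.3] used Hajós's theorem to find those whose rate of injectivity, averaged over $t$, equals one. This average does not detect lattices which are perfect for special translations only.

Hannusch and Pethő [HP] studied the case $t=0$. They showed that a Euclidean rotation by an angle outside $\frac\pi2\mathbb Z$ gives a map which is neither injective nor surjective. They asked for the corresponding characterization for all matrices conjugate to a rotation. They expected the only further bijective examples to be the matrices $\left(\begin{smallmatrix}0&1\\-1&-\lambda\end{smallmatrix}\right)$ and their transposes.

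We now describe the lattices of our classification. A *symmetry* is one of the eight maps $(x,y)\mapsto(\pm x,\pm y),(\pm y,\pm x)$.

**Definition 1.1.** A lattice of covolume one is a *shear lattice* if, up to a symmetry, it has a primitive vector equal to $(1,0)$, to $(\frac12,\frac12)$, or to $(1,\frac1\ell)$ for some integer $\ell\ge1$.

**Definition 1.2.** Let $d=2\delta+1\geq3$ be odd and let $e\in\mathbb Z$. We set
$$\Lambda_1(d,e)=\tfrac1p\big\langle (p-1,-d),\ (e,\,p-1)\big\rangle,\qquad p=\tfrac{de+1}2,\quad e\text{ odd},\ |e|\ge3,$$
$$\Lambda_2(d,e)=\tfrac1p\big\langle (p-1,-d),\ (p-\delta e,\,p-\delta)\big\rangle,\qquad p=de-1,\quad |e|\ge2 .$$
These lattices have covolume one. Their images under the symmetries are called *sporadic*.

The rotations of Nouvel and Rémila give the lattices $\Lambda_1(d,d)$. We prove the following classification.

**Theorem 1.1.** *For a planar lattice $\Lambda$ of covolume one the following are equivalent:*

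1. *some translate of $\Lambda$ is perfect;*
2. *some translate of $\Lambda$ is almost perfect;*
3. *$\Lambda$ is a shear lattice or a sporadic lattice.*

Theorem 7.1 completes this statement by listing all the perfect translates. For $t=0$ it gives the characterization requested in [HP], with no restriction on the trace.

**Corollary 1.1.** *Let $|\det A|=1$ and $\Lambda=A\mathbb Z^2$. Consider the number of points of $[-N,N]^2\cap\mathbb Z^2$ with no preimage under $z\mapsto\lfloor Az\rfloor$, and the number with several preimages.*

1. *If one of $(1,0)$, $(0,1)$, $(1,\frac1\ell)$, $(\frac1\ell,1)$, with $\ell\geq1$ an integer, is a primitive vector of $\Lambda$, then the map is bijective.*
2. *If $\Lambda\not\subset\mathbb Q^2$ and one of $(1,-\frac1\ell)$, $(-\frac1\ell,1)$ is a primitive vector of $\Lambda$, then both numbers are $\asymp N$.*
3. *In every other case both numbers are $\asymp N^2$.*

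In particular the expectation of [HP] is too restrictive. For each trace $\tau\in(-2,2)$ and each $\ell\ge1$, the elliptic matrix
$$\begin{pmatrix}1&\ell(\tau-2)\\ 1/\ell&\tau-1\end{pmatrix}$$
falls under (1). We note that the arXiv version of [HP] asserts linear growth for certain Euclidean rotations, such as the one by $\pi/4$. This disagrees with (3). For that angle $\Lambda+\mathbb Z^2$ is dense, and quadratic growth follows directly from Weyl's theorem.

The main work is the implication (2)$\Rightarrow$(3) for rational lattices. As in [NR], one starts from the fact that $t+\Lambda+\mathbb Z^2$ has to avoid certain boxes. We use two such boxes, whose sides are linked by the equation $|\det A|=1$. A computation of a centre of gravity shows that $t$ may be taken in $\frac12(\Lambda+\mathbb Z^2)$. This allows us to attach to each box a unimodular cone of the lattice $\Lambda+\mathbb Z^2$, and one of the two cones contains the other. When the determinant equation is written in terms of the transition matrix between the cones, it can be solved by comparing non-negative terms.

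## 2. Notation and first properties of free vectors

We put $L=\Lambda+\mathbb Z^2$ and denote its closure by $\overline L$. The open first and second quadrants are $Q_1$ and $Q_2$. A *column* is a strip $[i,i+1)\times\mathbb R$ with $i\in\mathbb Z$.

We call $\Lambda$ *rational* if $\Lambda\subset\mathbb Q^2$, that is, if $L$ is discrete. In that case the defective cells form a doubly periodic set, so an almost perfect translate is perfect.

The square $[-N,N]^2$ contains $4N^2+O(N)$ points of $X$, and each cell contains a bounded number of them. Hence, if $X$ is not almost perfect, this square contains $\asymp N^2$ empty cells and $\asymp N^2$ cells with several points.

Suppose that the projection of $L$ on one of the axes is discrete, say equal to $\frac1m\mathbb Z$. The corresponding coordinate of $t$ may then move in an interval $[\frac jm,\frac{j+1}m)$ without changing $R_{A,t}$.

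**Definition 2.1.** We say that $t$ is *centred* if each such coordinate is the midpoint of its interval.

Every $t$ can be replaced by a centred one. By Weyl's theorem, $X$ is equidistributed modulo $\mathbb Z^2$ in $(t+\overline L)/\mathbb Z^2$. So for centred $t$ the points of $X$ on the boundaries of cells have density zero. It follows that, for centred $t$, almost perfection is preserved by the symmetries.

**Lemma 2.1.** *Let $X$ be almost perfect, let $S$ be a bounded open set, and let $C$ be a cell. Suppose that $z+C$ is defective for every $z\in\mathbb Z^2$ such that $z+S$ meets $X$. Then $S$ does not meet $t+L$.*

*Proof.* Otherwise a positive proportion of the points of $X$ lie in $S+\mathbb Z^2$, by equidistribution. Each $z$ accounts for a bounded number of them, so the defective cells have positive lower density. $\square$

**Definition 2.2.** Let $w=(a,c)\in L$ with $ac\neq0$. Let $B(w)$ be the open box with sides parallel to the axes and opposite corners $0$ and $w$. We say that $w$ is *free* if $B(w)$ does not meet $t+L$.

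**Lemma 2.2.** *Let $t$ be centred, let $(a,c)\in Q_1$ be free, and let $(\beta,0)\in L$ with $\beta>0$. Then $a/\beta+c\le1$.*

*Proof.* Give $(t+\overline L)/(\beta\mathbb Z\times\mathbb Z)$ its invariant probability measure. The first coordinate is uniform either on $\mathbb R/\beta\mathbb Z$ or on the image of $\frac1m(\mathbb Z+\frac12)$. In the latter case $a,\beta\in\frac1m\mathbb Z$. In both cases the event "$x\in(0,a)$ modulo $\beta$" has probability $\min(1,a/\beta)$. Likewise "$y\in(0,c)$ modulo $1$" has probability $\min(1,c)$. Since $(a,c)$ is free, the two events are disjoint. $\square$

## 3. A reduced basis

In Sections 3 to 6 we assume that $t$ is centred and that $X$ is almost perfect. We shall prove that $\Lambda$ is a shear lattice or a sporadic lattice.

The lattice $\Lambda$ has no non-zero vector of length $<1$ on an axis. Indeed, every point of $X$ would otherwise be at bounded distance from a cell with two points. If $(1,0)$ or $(0,1)$ lies in $\Lambda$, it is therefore primitive, and we are done. So we assume that *$\Lambda$ has no non-zero vector of length $\le1$ on an axis*.

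Let $u=(b,h)$ be a vector of $\Lambda$ with $0<b<1$ and with $h>0$ minimal. Let $u'=(-b',h')$ be a vector of $\Lambda$ with $0<b'<1$ and with $h'>0$ minimal. If $\Lambda$ has no vertical vector, such vectors exist by Kronecker's theorem. If $\Lambda$ has a primitive vector $(0,\rho)$, they exist because $\rho>1$ and the abscissae of $\Lambda$ form the group $\rho^{-1}\mathbb Z$. These are the vectors of the three gap theorem [Sl]. We set
$$w_1=(1,1)-u=(a_1,c_1),\qquad w_2=(-1,1)-u'=(-a_2,c_2).$$

**Proposition 3.1.** *The pair $u,u'$ is a basis of $\Lambda$. We have $a_1,a_2>0$, $a_1+a_2\le1$, and*
$$a_1+a_2+c_1+c_2=1+\det(w_1,w_2).\tag{3.1}$$
*Moreover $w_i$ is free whenever $c_i\ne0$.*

*Proof.* If $b+b'<1$, then $u-u'$ is a short horizontal vector, or one of $\pm(u-u')$ contradicts the minimality of $h$ or $h'$. So $b+b'\geq1$, which means $a_1+a_2\le1$.

Suppose that $z=(x,y)\in\Lambda$ lies in the triangle $0,u,u'$ and is not a vertex. By symmetry we may assume $h\ge h'$. If $y=h$, the top side is horizontal and of length $<2$, and we get a short horizontal vector. So $0<y<h$. Then the minimality of $h$ is contradicted by $z$ if $x>0$, and by $u-z$ if $x=0$. If $x<0$, then $y\ge h'$, and $z-u'$ has abscissa in $(0,1)$ and ordinate in $[0,h)$. This is again impossible. Hence $u,u'$ is a basis, and $\det(u,u')=1$ is equation (3.1).

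Let $\xi=(x,y)\in X$ with $0<x<a_1$. We claim that the next point of $X$ above $\xi$ in its column is $\xi+u$. This point does lie in the column. Suppose that $\xi+v$ is another point of $X$ in the column, with $v=(v_1,v_2)$ and $0<v_2<h$. If $v_1>0$, then $v$ contradicts the minimality of $h$. If $v_1\le0$, then $-a_1<v_1$, and $u-v$ contradicts it. This proves the claim.

Now let $\xi\in X\cap B(w_1)$. If $c_1>0$, both $\xi$ and $\xi+u$ lie in $[0,1)^2$. If $c_1<0$, then $\xi$ lies below this cell and $\xi+u$ lies above it, so the cell is empty. The same holds after any integer translation, and Lemma 2.1 shows that $w_1$ is free. The case of $w_2$ follows by reflection. $\square$

Equation (3.1) can be written as
$$(1-a_1-a_2)(1-c_1-c_2)=a_1c_1+a_2c_2 .$$
If $c_1,c_2\le0$, it forces $c_1=c_2=0$ and $u-u'=(1,0)$, which we have excluded. After a reflection we may thus assume that $c_1>0$.

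**Lemma 3.1.** *If $c_2=0$, then $\Lambda$ is a shear lattice.*

*Proof.* Here $u'=(-b',1)$, so $(b',0)\in L$, and (3.1) gives $a_1/b'+c_1=1$. By Lemma 2.2, $(b',0)$ is a shortest horizontal vector of $L$. Since $(1,0)\in L$, we get $b'=1/\ell$ for an integer $\ell$. $\square$

From now on $c_2\neq0$, so that $w_1$ and $w_2$ are both free. When $c_2<0$ we write
$$w=w_1=(a,c),\qquad w'=-w_2=(a',c').$$
Both vectors lie in $Q_1$, and
$$a+a'+c-c'=1+\det(w',w),\qquad a+a'\le1,\qquad u-u'=(2-a-a',\,-c-c').\tag{3.2}$$

## 4. Irrational lattices

**Proposition 4.1.** *If $\Lambda$ is not rational, then it is a shear lattice.*

*Proof.* The group $\overline L$ is not discrete. It is not $\mathbb R^2$ either, since $w_1$ is free. Hence $\overline L=\varphi^{-1}(\mathbb Z)$ for a non-zero form $\varphi=kx+ly$ with integer coefficients.

For a free vector $v=(v_1,v_2)$, the open interval $\varphi(B(v))$ has length $|kv_1|+|lv_2|$ and avoids $\varphi(t)+\mathbb Z$. If $kl=0$, its endpoints are distinct integers, while $\varphi(t)\in\frac12+\mathbb Z$ because $t$ is centred. So $kl\ne0$, and we may take $k>0$. Since $\varphi(v)\in\mathbb Z$, there are two possibilities:

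- $kv_1$ and $lv_2$ have the same sign, $\varphi(v)=\pm1$, and $\varphi(t)\in\mathbb Z$;
- they have opposite signs, $|kv_1|=|lv_2|\le\frac12$, and $\varphi(t)\notin\mathbb Z$.

The same possibility must hold for $w_1$ and $w_2$. Therefore $c_2<0$, and (3.2) applies.

In the first case $l>0$ and $ka+lc=ka'+lc'=1$. Write $w'-w=s(l,-k)$. Then $\det(w',w)=s$, and (3.2) becomes
$$a+a'+(k-1)s=1.$$
If $k\ge2$, then $s\ge0$ and $sk<c$, which gives the contradiction
$$1=2a+(k+l-1)s\le ka+kls<ka+lc=1 .$$
So $k=1$. It follows that $a+a'=1$ and $l(c+c')=1$, whence $u-u'=(1,-\frac1l)$.

In the second case $w=\theta(\frac1k,\frac1{|l|})$ and $w'=\theta'(\frac1k,\frac1{|l|})$ with $0<\theta,\theta'\le\frac12$. By (3.2) we have $\theta\ge\theta'$ and
$$1=\frac{\theta+\theta'}k+\frac{\theta-\theta'}{|l|}\le2\theta\le1 .$$
Hence $\theta=\frac12$ and $k=1$. As $\Lambda$ is not rational, $\theta'\ne\theta$, so $|l|=1$. Thus $u=(\frac12,\frac12)$. $\square$

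## 5. Cones attached to a rational lattice

### 5.1. The centre of gravity

Let $\Lambda$ be rational, and let $\frac1m\mathbb Z$ and $\frac1n\mathbb Z$ be the two projections of $L$. By the theory of elementary divisors, there are a basis $f_1,f_2$ of $\mathbb Z^2$ and an integer $\nu\ge1$ such that $\Lambda=\langle f_1/\nu,\,\nu f_2\rangle$. Then $L=\langle f_1/\nu,\,f_2\rangle$. We define
$$t_\Lambda=\left(\tfrac12,\tfrac12\right)-\frac{\nu-1}{2}\Big(\frac{f_1}\nu+f_2\Big).\tag{5.1}$$
The next statement applies to every rational lattice of covolume one.

**Proposition 5.1.** *If $t$ is centred and $t+\Lambda$ is perfect, then $t\in t_\Lambda+L$. In particular $2t\in L$.*

*Proof.* The set $\Pi=(t+L)\cap[0,1)^2$ is a system of $\nu$ representatives of $t+L$ modulo $\mathbb Z^2$. To say that $t+\Lambda$ is perfect is to say that $\Pi$ is also a system of representatives modulo $\Lambda$.

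Write the points of $\Pi-t$ as $if_1/\nu+jf_2$. Then both $i$ and $j$ run through all residues modulo $\nu$. Hence
$$\sum_{z\in\Pi}(z-t)\equiv\frac{\nu(\nu-1)}2\Big(\frac{f_1}\nu+f_2\Big)\pmod{\nu L}.$$
The abscissae of $\Pi$ take each of the values $\frac1{2m},\frac3{2m},\dots,\frac{2m-1}{2m}$ equally often, and similarly for the ordinates. So the sum equals $\nu\big((\frac12,\frac12)-t\big)$. $\square$

In particular $t+L$ is symmetric about the origin, and the negative of a free vector is free.

### 5.2. The cones of a free vector

Until the end of Section 6 we multiply abscissae by $m$ and ordinates by $n$. Then $L$ is a subgroup of $\mathbb Z^2$ which projects onto both factors. Let $g$ be its index. Each axis meets $L$ in the multiples of $g$, so
$$m=gm',\qquad n=gn'$$
with $m',n'$ positive integers. The set $T=2t+2L$ is a class of $L$ modulo $2L$. Since $t$ is centred, *both coordinates of every vector of $T$ are odd*. A vector $w$ is free exactly when $2B(w)$ misses $T$.

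The following lemma is close to Morikawa's criterion for the disjointness of two rational Beatty sequences (see [Si]). What matters for us is that the vectors it produces lie in the fixed class $T$.

**Lemma 5.1.** *Let $w=\mu\varepsilon$ be free, where $\varepsilon=(\alpha,\gamma)\in Q_1$ is primitive in $L$ and $\mu\geq1$. Then $\varepsilon\notin T$, and there exist $z^-,z^+\in T\cap Q_2$ such that*
$$\det(\varepsilon,z^\pm)=g,\qquad z^+=z^-+2(\mu-1)\varepsilon .$$

*Proof.* The box $2B(w)=(0,2\mu\alpha)\times(0,2\mu\gamma)$ contains $\varepsilon$, so $\varepsilon\notin T$. Also $0\notin T$. Therefore $T$ meets the line $\det(\varepsilon,\cdot)=g$ in a progression of difference $2\varepsilon$.

Let $z^+$ be the last term of this progression with negative abscissa. Then $z^++2\varepsilon$ has abscissa in $(0,2\alpha)$ and positive ordinate. This ordinate is odd and the point is outside $2B(w)$, so the ordinate exceeds $2\mu\gamma$. Hence $z^+-2(\mu-1)\varepsilon\in Q_2$. $\square$

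Let $k$ be the ordinate of $z^+$ and let $-l$ be the abscissa of $z^-$. The lemma gives $k\ge2(\mu-1)\gamma+1$ and $l\ge2(\mu-1)\alpha+1$. We shall use these bounds in the form
$$\begin{aligned}m'k-\mu&\ge(\mu-1)(2m'\gamma-1)+m'-1\ge(\mu-1)m'\gamma,\\ n'l-\mu&\ge(\mu-1)(2n'\alpha-1)+n'-1\ge(\mu-1)n'\alpha .\end{aligned}\tag{5.2}$$

**Lemma 5.2.** *Let $(v_1,v_2)$ and $(v_1',v_2')$ be bases of $L$ with $v_i,v_i'\in Q_i$. Then one of the two closed cones which they span contains the other.*

*Proof.* Otherwise, after exchanging the bases if necessary, the directions $v_1,v_1',v_2,v_2'$ occur in strict counterclockwise order in the upper half plane. The Plücker relation then gives
$$g^2=\det(v_1,v_1')\det(v_2,v_2')+\det(v_1,v_2')\det(v_1',v_2)\ge2g^2,$$
which is absurd. $\square$

## 6. Solution of the determinant equation

**Proposition 6.1.** *If $\Lambda$ is rational, then it is a shear lattice or a sporadic lattice.*

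The proof occupies this section. In the present coordinates $u=(m,n)-w_1$ and $u'=(-m,n)-w_2$, and (3.1) reads
$$n'(a_1+a_2)+m'(c_1+c_2)=m'n'g+\tfrac1g\det(w_1,w_2).\tag{6.1}$$

### 6.1. The case $c_2>0$

Write $w_i=\mu_i\varepsilon_i$, with $\varepsilon_1=(\alpha_1,\gamma_1)$ and $\varepsilon_2=(-\alpha_2,\gamma_2)$ primitive in $L$. After a reflection we may assume that $\gamma_1\le\gamma_2$.

Let $z_1\in Q_2$ be the vector $z^+$ attached to $w_1$, and let $k$ be its ordinate. Let $z_2\in Q_1$ be the vector $z^-$ attached to $w_2$ by the mirror image of Lemma 5.1, and let $l$ be its abscissa.

We apply Lemma 5.2 to the bases $(\varepsilon_1,z_1)$ and $(z_2,\varepsilon_2)$. These four primitive vectors are distinct, since $z_i\in T$ and $\varepsilon_i\notin T$. If the first cone lay in the second, we would have $\gamma_1>\gamma_2$. Hence
$$z_2=E\varepsilon_1+rz_1,\qquad \varepsilon_2=s\varepsilon_1+Dz_1,\qquad DE-rs=1,$$
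with positive integers $D,E,r,s$. Since $z_1\equiv z_2\pmod{2L}$, *the integer $E$ is even*. These relations and their inverses give
$$\alpha_1=Dl+r\alpha_2,\qquad\gamma_2=s\gamma_1+Dk,\qquad g=\alpha_1k+\gamma_1(sl+E\alpha_2),$$
and $\det(w_1,w_2)=\mu_1\mu_2Dg$. Put
$$K=m'k-\mu_1,\qquad H=n'l-\mu_2,\qquad U=n'\alpha_2,\qquad V=m'\gamma_1 .$$
Substitution in (6.1) yields
$$DKH+\big[rUK-(\mu_1-1)V\big]+\big[sVH-(\mu_2-1)U\big]+\big[EUV-U-V\big]=0.\tag{6.2}$$
By (5.2) and $E\ge2$, each of the four terms is non-negative. So each of them vanishes.

The last term gives $E=2$ and $U=V=1$. Thus $m=n=g$, $\gamma_1=\alpha_2=1$, and $r,s$ are odd. The other terms give
$$k=2\mu_1-1,\quad l=2\mu_2-1,\quad(\mu_1-1)(\mu_2-1)=(r-1)(\mu_1-1)=(s-1)(\mu_2-1)=0.$$
There remain three possibilities.

* Suppose that $\mu_1=\mu_2=1$. Then $z_2=(1,d)$ and $z_1=(-e,1)$, where $d=r+2$ and $e=s+2$. From $\det(\varepsilon_1,z_1)=\det(z_2,\varepsilon_2)=g$ we get $u=(e,g-1)$ and $-u'=(g-1,-d)$. The equality $\det(u,u')=g^2$ gives $2g=de+1$. So $\Lambda=\Lambda_1(d,e)$.
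* Suppose that $\mu_1=\delta\ge2$, so that $\mu_2=r=1$. Then $z_2=(1,d)$ and $\varepsilon_1=(e,1)$, where $d=2\delta+1$ and $e=D+1$. We have $g=\det(\varepsilon_1,z_2)=de-1$, $-u'=(g-1,-d)$ and $u=(g-\delta e,g-\delta)$. So $\Lambda=\Lambda_2(d,e)$.
* Suppose that $\mu_2=\delta\ge2$, so that $\mu_1=s=1$. With the same definitions of $d$ and $e$, we have $z_1=(-d,1)$, $\varepsilon_2=(-1,e)$ and $g=de-1$. Then $u=(d,g-1)$ and $u'=(-g+\delta,g-\delta e)$. A quarter turn carries $\Lambda$ to $\Lambda_2(d,e)$.

### 6.2. The case $c_2<0$

The vectors $w,w'\in Q_1$ are both free. Write $w=\mu\varepsilon$ and $w'=\mu'\varepsilon'$, with $\varepsilon=(\alpha,\gamma)$ and $\varepsilon'=(\alpha',\gamma')$ primitive in $L$. Equation (6.1) becomes
$$n'(\mu\alpha+\mu'\alpha')+m'(\mu\gamma-\mu'\gamma')=m'n'g+\tfrac1g\det(w',w).\tag{6.3}$$
We shall meet several times the situation
$$m=g,\qquad w+w'=(g,\,g/l)\quad\text{for an integer } l\ge1.\tag{6.4}$$
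It means that $u-u'=(1,-\frac1{n'l})$ in the original coordinates, so that $\Lambda$ is a shear lattice. We also record that, for $e>0$,
$$\begin{aligned}g\Lambda_1(d,-e)&=\langle(g+1,d),(e,g+1)\rangle&&\text{if }2g=de-1,\\ g\Lambda_2(d,-e)&=\langle(g+1,d),(g-\delta e,g+\delta)\rangle&&\text{if }g=de+1 .\end{aligned}\tag{6.5}$$

**First case: $\det(\varepsilon',\varepsilon)>0$.** Let $z'$ be the vector $z^+$ of $w'$, with ordinate $k$. Let $z$ be the vector $z^-$ of $w$, with abscissa $-l$. By Lemma 5.2,
$$\varepsilon=s\varepsilon'+Dz',\qquad z=E\varepsilon'+rz',\qquad rs-DE=1,$$
with integers $D,r,s\ge1$ and $E\ge0$. Hence
$$\alpha'=r\alpha+Dl,\qquad\gamma=s\gamma'+Dk,\qquad g=\alpha'k+\gamma'(sl+E\alpha),$$
and $\det(w',w)=\mu\mu'Dg$. Put $K=m'k-\mu'$, $H=n'l-\mu$, $U=n'\alpha$ and $V=m'\gamma'$. Then (6.3) becomes
$$DKH+U(rK+EV)+sVH+\mu'V=\mu U .$$
By (5.2) we have $K,H\ge0$ and $sVH+\mu'V>(\mu-1)U$. This forces $K=E=0$. Therefore $m'=\mu'=k=r=s=1$, and
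$$V(H+1)=\mu U,\qquad\gamma=\gamma'+D,\qquad\alpha'=\alpha+Dl,\qquad g=\alpha+l\gamma .$$
If $\mu=1$, then $\alpha=l\gamma'$ and $\alpha'=l\gamma$, which is (6.4).

Let $\mu\ge2$. Since $H+1>(\mu-1)U\ge\mu U/2$, we must have $V=1$. Inserting $H=\mu U-1$ in (5.2) gives
$$(\mu-2)(U-1)+n'-1\le0 .$$
So $n'=1$, $l=\mu\alpha+\mu-1$, and either $\mu=2$ or $\alpha=1$. Moreover $\gamma\ge2$ and
$$u'=(-l,\,g+1),\qquad u-u'=(g+\mu-1,\,-\mu\gamma-1).$$
We compare this basis with (6.5).

* If $\mu=2$, put $d=2\gamma+1$ and $e=l=2\alpha+1$. Then $2g=de-1$, and $\Lambda$ is a mirror image of $\Lambda_1(d,-e)$.
* If $\alpha=1$, put $\delta=\mu-1$, $d=l$ and $e=\gamma$. Then $g=de+1$ and $\mu\gamma+1=g-\delta e$. A quarter turn carries $\Lambda$ to $\Lambda_2(d,-e)$.

**Second case: $\det(\varepsilon',\varepsilon)<0$.** Now let $z$ be the vector $z^+$ of $w$, with ordinate $k$. Let $z'$ be the vector $z^-$ of $w'$, with abscissa $-l$. We have
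$$\varepsilon'=s\varepsilon+Dz,\qquad z'=E\varepsilon+rz,\qquad rs-DE=1,$$
with integers $D,r,s\ge1$ and $E\ge0$. Hence
$$\alpha=r\alpha'+Dl,\qquad\gamma'=s\gamma+Dk,\qquad g=\alpha k+\gamma(sl+E\alpha'),$$
and $\det(w',w)=-\mu\mu'Dg$. Put $K=m'k-\mu$, $H=n'l+\mu'$, $U=n'\alpha'$ and $V=m'\gamma$. Then (6.3) becomes
$$DKH+U(rK+EV)+sVH=\mu'U+\mu V .$$
By (5.2) we have $K\ge(\mu-1)V$ and $H\ge2(\mu'-1)U+2$. Hence
$$DKH\ge(\mu-1)V,\qquad sVH>(\mu'-1)U+V .$$
Again $K=E=0$, so that $m'=\mu=k=r=s=1$ and $V(H-1)=\mu'U$. The lower bound on $H$ now forces $\mu'=1$. Then $\alpha'=l\gamma$, $\alpha=l\gamma'$ and $g=\alpha+\alpha'$, which is (6.4).

**Third case: $\varepsilon=\varepsilon'$.** Since $a+a'\le m$, equation (6.3) shows that $j=\mu-\mu'$ satisfies $0\le j\le\mu-1$. Write the vector $z^-$ of $w$ as $(-l-2(\mu-1)\alpha,\ k)$, where $k,l\ge1$. Then
$$g=\alpha k+\gamma l+2(\mu-1)\alpha\gamma.$$
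With $U=n'\alpha$ and $V=m'\gamma$, equation (6.3) becomes
$$(j-1)(V-U)=(m'k-1)U+(n'l-1)V+2(\mu-1)U(V-1).$$

Suppose that $j=0$. The left side is less than $U$, so the first and third terms on the right vanish. This gives $m'=1$ and $\alpha=l\gamma$. Also (6.3) gives $2\mu\alpha=g$. We are in situation (6.4).

Suppose that $j\ge1$. The left side is at most $(\mu-2)(V-1)$, so $V=1$. Then both sides vanish, and
$$m'=n'=k=l=\gamma=1,\qquad(j-1)(\alpha-1)=0,\qquad g=(2\mu-1)\alpha+1 .$$
If $\alpha=1$, then $u=(\frac g2,\frac g2)$ and $\Lambda$ is a shear lattice. Otherwise $j=1$. With $\delta=\mu-1$ and $e=\alpha$ we get $g=de+1$ and
$$u-u'=(g+1,-d),\qquad u'=(-g+\delta e,\,g+\delta).$$
By (6.5), $\Lambda$ is a mirror image of $\Lambda_2(d,-e)$. This completes the proof of Proposition 6.1. $\square$

## 7. The admissible translations

We return to the original coordinates and drop the assumptions made in Section 3. We first show that the lattices on our list have perfect translates. We then determine all such translates.

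**Proposition 7.1.** *Let $\Lambda$ be $\Lambda_1(d,e)$ or $\Lambda_2(d,e)$, and let $t=\frac1{2p}(1,d)$. Then $t$ is centred and $t+\Lambda$ is perfect.*

*Proof.* The group $L/\mathbb Z^2$ is generated by $\frac1p(1,d)$ and has order $|p|$. Since $d$ is odd and prime to $p$, we have $m=n=|p|$, and $t$ is centred.

The unit cell contains exactly $|p|$ points of $t+L$. It therefore suffices to find $|p|$ points of $t+L$ in $(0,1)^2$ which are distinct modulo $\Lambda$. Let $o=(\frac12,\frac12)$.

For $\Lambda_1(d,e)$, put $\theta(I,J)=\frac1{2p}(I+eJ,\ dI-J)$. Then
$$\mathbb Z^2=\theta\langle(1,d),(e,-1)\rangle,\qquad\Lambda=\theta\langle(-1,d),(e,1)\rangle .$$
The set $t+L$ consists of the points $o+\theta(I,J)$ with $I,J\in\mathbb Z$ and $I+J\equiv\frac{e-1}2+\delta\pmod2$.

Let $\Sigma$ be the set of such pairs in the rectangle $|I|\le\frac{|e|-1}2$, $|J|\le\delta$. The corners of the rectangle belong to $\Sigma$ if and only if $e>0$, so $\#\Sigma=|p|$. On the rectangle, $|I+eJ|$ and $|dI-J|$ are at most $\frac{d|e|-1}2$, with equality only at corners. Hence $o+\theta(\Sigma)\subset(0,1)^2$, and these points are distinct modulo $\mathbb Z^2$. The map $(I,J)\mapsto(-I,J)$ preserves $\Sigma$ and exchanges $\theta^{-1}\mathbb Z^2$ with $\theta^{-1}\Lambda$. So the points are also distinct modulo $\Lambda$.

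For $\Lambda_2(d,e)$, put $\theta(I,J)=\frac1p(I+eJ,\ dI+J)$. Then
$$\Lambda=\theta\langle(-2,d),(e-1,\delta)\rangle,\qquad t+L=o+\theta\big((\mathbb Z+\tfrac e2)\times\mathbb Z\big).$$
The form $\psi=dI+2J$ maps $\theta^{-1}\Lambda$ into $p\mathbb Z$. It maps the pairs of $(\mathbb Z+\frac e2)\times\mathbb Z$ with $|J|\le\delta$ bijectively onto $\mathbb Z+\frac e2$.

Let $\Sigma$ be the set of those pairs for which $|\psi|<|p|/2$. Since $p\not\equiv e\pmod2$, we have $\#\Sigma=|p|$, and the points of $o+\theta(\Sigma)$ are distinct modulo $\Lambda$. It remains to see that $|I+eJ|$ and $|dI+J|$ are less than $|p|/2$ on $\Sigma$.

From $d|I|<\frac{|p|}2+2\delta$ we get $|I|\le\frac{|e|}2$. If $|I|\le\frac{|e|}2-1$, both quantities are at most $\frac{d|e|}2-1<\frac{|p|}2$. Otherwise we may assume $I=\frac{|e|}2$. If $e>0$, then $J\le-1$, and both are again at most $\frac{de}2-1$. If $e<0$, then $J\le0$, and both are at most $\frac{d|e|}2<\frac{|p|}2$. $\square$

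We turn to shear lattices. Exchanging the two coordinates respects the cells. So we may assume that the primitive vector of Definition 1.1 is
$$v=(1,0),\qquad v=(1,\tfrac\sigma\ell)\qquad\text{or}\qquad v=(\tfrac12,\tfrac\sigma2),\qquad\text{where }\sigma=\pm1 .$$
For $v=(1,0)$ every translate is clearly perfect. We call $t=(t_1,t_2)$ *aligned* if $\ell t_2-\sigma t_1\in\mathbb Z$ in the second case, and if $t_2-\sigma t_1\in\frac12+\mathbb Z$ in the third.

**Proposition 7.2.** *Let $v$ be $(1,\frac\sigma\ell)$ or $(\frac12,\frac\sigma2)$.*

1. *Let $t$ be aligned. If $\sigma=1$, or if no point of $X$ has integral abscissa, then $X$ is perfect.*
2. *Let $\Lambda$ be irrational, and let $t$ be aligned but not covered by (1). Then $[-N,N]^2$ contains $\asymp N$ empty cells and $\asymp N$ cells with several points.*
3. *If $\Lambda$ is irrational and $t$ is not aligned, then $X$ is not almost perfect.*

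*Proof.* If $v=(1,\frac\sigma\ell)$, then $X$ lies on the lines $y=\frac\sigma\ell x+\eta+j$ with $j\in\mathbb Z$, where $\eta=t_2-\frac\sigma\ell t_1$. On the $j$-th line its abscissae form a class $t_1+js+\mathbb Z$.

If $v=(\frac12,\frac\sigma2)$, the lines are $y=\sigma x+\eta+2j$, where $\eta=t_2-\sigma t_1$. The abscissae then form a class $t_1+js+\frac12\mathbb Z$. In both cases $s$ is irrational exactly when $\Lambda$ is.

Let $t$ be aligned. The interior of each cell is crossed by exactly one of the lines, along a segment which is a translate of $v$. If $\sigma=1$, the cell contains the left end of this segment and not the right end, so it contains one point of $X$. If $\sigma=-1$, the same conclusion holds when no segment ends at a point of $X$. This is so when no point of $X$ has integral abscissa. This proves (1).

In situation (2), exactly one line carries points of integral abscissa. Each point of $X$ on this line with integral ordinate falls in the cell above the segment which it begins. This leaves one cell empty and puts two points in another. There are no other defective cells, which proves (2).

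For (3), first let $v=(1,\frac\sigma\ell)$. In one column out of $\ell$, all the lines cross a horizontal grid line, at a common interior abscissa. By equidistribution, for a positive proportion of $j$ the point of line $j$ lies above its crossing while the point of line $j+1$ lies below its crossing. These two points share a cell.

Now let $v=(\frac12,\frac\sigma2)$. The two points of a line in a column have ordinates $y$ and $y+\frac12$. As $j$ varies, $y$ is equidistributed modulo $1$ in the arc from $\eta$ to $\eta+\frac12$. The two points share a cell when the fractional part of $y$ is less than $\frac12$. This has positive frequency unless $\eta\in\frac12+\mathbb Z$. $\square$

*Proof of Theorem 1.1.* It is clear that (1) implies (2). Sections 3 to 6 show that (2) implies (3). Propositions 7.1 and 7.2 show that (3) implies (1), because an aligned $t$ can always be chosen so that no point of $X$ has integral abscissa. $\square$

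We can now state the complete form of the classification.

**Theorem 7.1.** *The map $z\mapsto\lfloor Az+t\rfloor$ is a bijection of $\mathbb Z^2$ if and only if $\Lambda=A\mathbb Z^2$ is a shear lattice or a sporadic lattice and $t$ satisfies the following condition.*

1. *If $\Lambda$ is rational, let $\frac1m\mathbb Z$ and $\frac1n\mathbb Z$ be the projections of $\Lambda+\mathbb Z^2$, and let $t_\Lambda$ be given by (5.1). The condition is*
$$t\in t_\Lambda+\Lambda+\mathbb Z^2+\Big[-\frac1{2m},\frac1{2m}\Big)\times\Big[-\frac1{2n},\frac1{2n}\Big).$$
2. *If $\Lambda$ is irrational, normalize $v$ as above. For $v=(1,0)$ there is no condition. Otherwise $t$ must be aligned, and if $\sigma=-1$ no point of $t+\Lambda$ may have integral abscissa.*

*Proof.* The condition on $\Lambda$ is Theorem 1.1, and (2) is Proposition 7.2. In case (1), some centred translation is perfect by Theorem 1.1. Adding an element of $L$ preserves both properties. By Proposition 5.1, the centred perfect translations are therefore exactly the elements of $t_\Lambda+L$. The displayed set consists of the vectors whose centring lies in this class. $\square$

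*Proof of Corollary 1.1.* The vector $t=0$ is aligned for $v=(1,\frac\sigma\ell)$ and is not aligned for $v=(\frac12,\frac\sigma2)$. So Theorem 1.1 and Proposition 7.2 give parts (1) and (2), and part (3) for irrational $\Lambda$. It remains to show that a rational lattice $\Lambda$ which is itself perfect falls under (1). We go through the other lattices of the list.

If $v=(1,-\frac1\ell)$, the only point of $\Lambda$ that can lie in the cell $[0,1)\times[-1,0)$ is $(0,-1)$. So $(0,1)\in\Lambda$, and it forms a basis with $v$.

If $v=(\frac12,\frac12)$, then $0$ and $v$ share a cell, so $\Lambda$ is not perfect.

If $v=(\frac12,-\frac12)$, the cell $[0,1)\times[1,2)$ contains two points of $\Lambda$ unless $(0,2)\in\Lambda$. In that case $(1,1)=(0,2)+2v$ forms a basis with $v$.

Finally, suppose that an image of $\Lambda_i(d,e)$ under a symmetry is perfect. After centring and undoing the symmetry, one of the vectors $\frac1{2p}(1,\pm1)$ is a centred perfect translation of $\Lambda_i(d,e)$. By Propositions 5.1 and 7.1, $\frac1{2p}(0,d\mp1)\in L$. The vertical vectors of $L$ are integral, so $2p$ divides $d\mp1$. This is impossible, since $3\le d<|p|$. $\square$

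## Appendix A. Correction terms of lens spaces

Lisca [Li] determined the lens spaces which bound smooth rational homology balls. His proof of necessity combines Donaldson's theorem with a long analysis of lattice embeddings. Greene [Gr] showed that the correction terms of Ozsváth and Szabó give an equivalent obstruction. The result below therefore gives no new topological information. Its interest is that the list is obtained without any lattice embedding.

Let $M\ge2$ and let $q$ be prime to $M$. We write $\mathsf d(i)$, for $i\in\mathbb Z/M^2\mathbb Z$, for the correction terms of $L(M^2,q)$ in the labelling of [OS, Proposition 4.8]. We write $[i]$ for the residue of $i$ in $[0,M^2)$. We use two known facts.

* If $L(M^2,q)$ bounds a smooth rational homology ball, then $\mathsf d$ vanishes on the spin$^c$ structures which extend to it [OS]. These form a residue class modulo $M$.
* Up to a global sign, $\mathsf d(i+q)-\mathsf d(i)=(M^2-1-2[i])/M^2$. See [LL, Corollary 5.2] and [DW].

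**Proposition A.1.** *Suppose that $\mathsf d$ is constant on a residue class modulo $M$. Then one of $\pm q,\pm q^{-1}$ is congruent modulo $M^2$ to a number of one of the following forms:*

1. *$Mk+1$, with $\gcd(M,k)\in\{1,2\}$;*
2. *$d(M\pm1)$, with $d>1$ dividing $2M\mp1$;*
3. *$d(M\pm1)$, with $d>1$ odd and dividing $M\pm1$.*

This is Lisca's list. The case $\gcd(M,k)=2$ is made explicit in [BBL].

*Proof.* Let $i_0+M\mathbb Z$ be the residue class, and put $S(i)=\sum_{j=0}^{M-1}[i+jq]$. Since $\mathsf d(i+Mq)=\mathsf d(i)$ on this class, $S$ is constant on it. On the other hand,
$$S(i)-S(i-M)=M^2-M^2\cdot\#\{0\le j<M:\ [i+jq]<M\}.$$
So for each $i\equiv i_0\pmod M$ there is exactly one $j\in[0,M)$ with $[i+jq]<M$. This says that the translate by $(0,i_0/M)$ of
$$\Lambda_q=\tfrac1M\{(x,y)\in\mathbb Z^2:\ y\equiv qx \pmod{M^2}\}$$
is perfect. We apply Theorem 1.1, noting that the symmetries replace $q$ by $\pm q^{\pm1}$.

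The lattice $\Lambda_q$ does not contain $(1,0)$. It contains $(1,\frac1\ell)$ only if $\ell=1$ and $q=Mk+1$ for some $k$. In that case its primitive diagonal vector is $(1,1)/\gcd(M,k)$. So the shear lattices give (1).

If $\Lambda_q=\Lambda_i(d,e)$, a comparison of indices gives $p=\pm M$. The first basis vector gives $q(p-1)\equiv-d$, that is, $q\equiv d(p+1)\pmod{M^2}$. Finally, $d$ divides $2p-1$ when $i=1$, and it divides $p+1$ when $i=2$. This gives (2) and (3). $\square$

## References

[BBL] K. L. Baker, D. Buck and A. G. Lecuona. Some knots in $S^1\times S^2$ with lens space surgeries. arXiv:1302.7011.

[DW] M. Doig and S. Wehrli. A combinatorial proof of the homology cobordism classification of lens spaces. arXiv:1505.06970.

[Gr] J. E. Greene. A note on applications of the $d$-invariant and Donaldson's theorem. *J. Knot Theory Ramifications*, 26, 2017.

[Gu] P.-A. Guihéneuf. Spatial discretizations of generic dynamical systems. arXiv:1603.06480.

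[HP] C. Hannusch and A. Pethő. Rotation on the digital plane. arXiv:2109.01828.

[Li] P. Lisca. Lens spaces, rational balls and the ribbon conjecture. *Geom. Topol.*, 11:429–472, 2007.

[LL] D. A. Lee and R. Lipshitz. Covering spaces and $\mathbb Q$-gradings on Heegaard Floer homology. *J. Symplectic Geom.*, 6:33–59, 2008.

[NR] B. Nouvel and É. Rémila. Characterization of bijective discretized rotations. Research report LIP RR-2004-40, 2004. HAL hal-02101990.

[OS] P. Ozsváth and Z. Szabó. Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary. *Adv. Math.*, 173:179–261, 2003.

[PRKP] K. Pluta, P. Romon, Y. Kenmochi and N. Passat. Bijective rigid motions of the 2D Cartesian grid. In *Discrete Geometry for Computer Imagery*, 2016. HAL hal-01275598.

[RC] T. Roussillon and D. Coeurjolly. Characterization of bijective discretized rotations by Gaussian integers. Research report, LIRIS, 2016.

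[Si] J. Simpson. Disjoint Beatty sequences. *Integers*, 4:A12, 2004.

[Sl] N. B. Slater. Gaps and steps for the sequence $n\theta \bmod 1$. *Proc. Cambridge Philos. Soc.*, 63:1115–1123, 1967.
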